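\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Long time asymptotics for the focusing nonlinear Schr\"odinger equation with
high-order discrete spectrum: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang, Chen and Fan on the long time behavior,
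in space-time cones, of the focusing nonlinear Schr\"odinger equation with $H^{1,1}$
initial data and high-order discrete spectrum. The solution is the sum of a multiple-pole
soliton, an explicit term of order $t^{-1/2}$ and an error $\cO(t^{-3/4})$.
The Jost matrices are unitary on the real axis, so the maximum principle bounds the solution
of the Riemann--Hilbert problem uniformly in $x$ and $t$. With this bound in hand, the
expansion follows from Cauchy's formula and an integration by parts. The proof needs no
$\bar\partial$ problem, no deformed Riemann--Hilbert problem and no small-norm theory,
and it applies to poles of any order.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Cauchy problem for the focusing nonlinear Schr\"odinger (fNLS) equation
\begin{align}
 &iq_t+\tfrac12q_{xx}+|q|^2q=0,\label{nls}\\
 &q(x,0)=q_0(x)\in H^{1,1}(\R)=\{f\in L^2(\R): f',\ xf\in L^2(\R)\}.\label{data}
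\end{align}
Zakharov and Shabat \cite{ZS} integrated \eqref{nls} by inverse scattering, and Zakharov and
Manakov \cite{ZM} found the form of the radiation at large times. Its \cite{Its} traced this
form to a Riemann--Hilbert (RH) problem that is solved by parabolic cylinder functions.
The nonlinear steepest descent method of Deift and Zhou \cite{DZ93} made such reductions
rigorous. It was extended to $H^{1,1}$ data for the defocusing equation in \cite{DZ03}.
Varzugin \cite{Var} and Do \cite{Do} developed real-variable versions.

The error bound $\cO(t^{-3/4})$ for $H^{1,1}$ data was obtained with the $\bar\partial$ method
of McLaughlin and Miller \cite{MM}. See Dieng, McLaughlin and Miller \cite{DMM} for the
defocusing case, and Borghese, Jenkins and McLaughlin \cite{BJM} for the focusing case with
simple eigenvalues. Wang, Chen and Fan \cite{WCF} extended \cite{BJM} to double eigenvalues.
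Their main theorem is an expansion
\begin{equation}\label{shape}
 q(x,t)=q_{sol}(x,t)+|t|^{-1/2}f(x,t)+\cO(|t|^{-3/4})
\end{equation}
in each space-time cone, where $q_{sol}$ contains the solitons that travel in the cone and $f$
is explicit. Another route is to remove the eigenvalues by Darboux transformations and then to
apply steepest descent; see \cite{CP,Saa} and, for the coupled equation, the recent paper
\cite{HLS}.

These proofs treat the solution $m$ of the RH problem as an unknown, and control it by
inverting integral operators. In \cite{BJM,WCF} one extends the jump non-analytically, moves it
to a cross, and matches an outer model with a local one. One then solves two small-norm RH
problems and a $\bar\partial$ integral equation.

In this work we prove \eqref{shape} without any of these steps. The matrix $m$ is built from
Jost columns, and in the focusing case these have length at most one. So $m$ is bounded away
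from its poles, uniformly in $(x,t)$, before any asymptotic analysis is done. We divide $m$ by
one explicit approximation and apply Cauchy's formula to the quotient. The resulting integral
over $\R$ still contains $m$, but only as a bounded analytic factor, and an integration by
parts shows that it is $\cO(t^{-3/4})$. The term $f$ is then a residue. The order of the poles
plays no role, so we allow arbitrary multiplicities. The statement printed in \cite{WCF}
contains some misprints, including a sign in $f$. We prove the corrected statement and list
the differences in Remark \ref{rem:compare}.

Most ingredients are known. The function $T$, the triangular factorizations, the freezing of
the reflection coefficient and the two models come from \cite{Its,DZ93,DZ03,BJM,WCF}.
Lemma \ref{lem:jost} is classical, and related Schur function bounds were recently used by
Chen \cite{Chen} for the defocusing equation with $L^2$ data. Lemma \ref{lem:osc} is a variant
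of the linear estimate in \cite[Section 2]{DMM}. Our contribution is the observation that
these two lemmas together replace the whole error analysis. We take for granted only the
well-posedness and direct scattering facts stated in Section 2, and the textbook
formulas \eqref{Hfacts}. No result of \cite{WCF} and no earlier theorem on long time
asymptotics is used.

The paper is arranged as follows. Section 2 recalls the Jost solutions and proves the basic
bound. Section 3 describes the poles, and Section 4 introduces $m$ and its reflectionless
counterpart. Section 5 defines the three factors of the approximation. Section 6 compares $m$
with their product. Section 7 states the theorem and completes its proof.

\section{The Lax pair and the Jost solutions}

For a scalar or matrix function we put $h^*(z)=\overline{h(\bar z)}$, without transposition.
We write
\[
 \sigma_2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad
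 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 L(p)=I+pe_{21},\quad U(p)=I+pe_{12},
\]
where $e_{ij}$ are the matrix units. We shall often meet the symmetry
\begin{equation}\label{sym}
 X=\sigma_2X^*\sigma_2 .
\end{equation}
At a real point, \eqref{sym} and $\det X=1$ mean that $X\in SU(2)$.

The Lax pair of \eqref{nls} is
\begin{equation}\label{lax}
 \Phi_x=(-iz\sigma_3+Q)\Phi,\quad
 \Phi_t=\Big(-iz^2\sigma_3+zQ+\frac i2\sigma_3(Q_x-Q^2)\Big)\Phi,\quad
 Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\end{equation}
Put $t\theta(z)=tz^2+xz$. The Jost solutions are $\Phi^\pm=\mu^\pm e^{-it\theta\sigma_3}$,
where $\mu^\pm=(\mu^\pm_1,\mu^\pm_2)$ solves
\begin{equation}\label{volterra}
 \mu^\pm(z;x,t)=I+\int_{\pm\infty}^x
 e^{-iz(x-y)\sigma_3}Q(y,t)\mu^\pm(z;y,t)e^{iz(x-y)\sigma_3}\,dy .
\end{equation}
We use the following standard facts; see \cite{Caz} for (a), and \cite{BC,FT} for (b) and (c).
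\begin{itemize}
\item[(a)] Problem \eqref{nls}--\eqref{data} has a unique solution $q\in C(\R;H^{1,1})$.
For each $t$, the map $q_0\mapsto q(\cdot,t)$ is continuous from $H^{1,1}$ to $L^1$.
Schwartz data give Schwartz solutions.
\item[(b)] The columns $\mu_1^-,\mu_2^+$ are analytic in $\C^+$ and continuous up to $\R$.
They tend to the corresponding columns of $I$ as $z\to\infty$ in $\overline{\C^+}$.
They depend continuously on $q(\cdot,t)\in L^1$, uniformly in $z$. For real $z$ the matrices
$\mu^\pm$ satisfy \eqref{sym} and $\det\mu^\pm=1$. The $(1,2)$ entry of \eqref{volterra} gives
\begin{equation}\label{recon}
 q(x,t)=2i\lim_{z\to i\infty}z\,\mu^+_{12}(z;x,t).
\end{equation}
\item[(c)] For Schwartz solutions, the columns of $\Phi^\pm$ solve both equations \eqref{lax}.
\end{itemize}
By (c), the matrix $(s_{ij}(z))=(\Phi^+)^{-1}\Phi^-$, $z\in\R$, and the function
$s_{11}(z)=\det(\mu_1^-,\mu_2^+)$, $z\in\overline{\C^+}$, do not depend on $(x,t)$.
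This extends to $H^{1,1}$ data by approximation, using (a) and (b). The reflection coefficient
is $r=s_{21}/s_{11}$.

\begin{assumption}\label{ass}
$q_0\in H^{1,1}(\R)$, the function $s_{11}$ has no real zeros, and $r\in H^{1,1}(\R)$.
\end{assumption}

These conditions are part of \cite[Assumption 1]{WCF}. The last one follows from the first two
\cite{Zhou98}. Everything below rests on the next bound.

\begin{lemma}\label{lem:jost}
For all $(x,t)\in\R^2$ and $z\in\overline{\C^+}$, the vectors $\mu_1^-$ and $\mu_2^+$ have
Euclidean length at most $1$.
\end{lemma}

\begin{proof}
On $\R$ they are columns of matrices in $SU(2)$. They are bounded and analytic in $\C^+$,
so the maximum principle applies.
\end{proof}

\section{Discrete spectrum with poles of any order}

Since $s_{11}\to1$ at infinity and $s_{11}\ne0$ on $\R$, its zeros in $\C^+$ form a finite set
$\cZ=\{z_1,\dots,z_N\}$. Let $n_k$ be the order of $z_k$. We collect the norming constants at
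$z_k$ in a single principal part.

\begin{proposition}\label{prop:pole}
There is a function $c_k(z)=\sum_{j=1}^{n_k}c_{k,j}(z-z_k)^{-j}$, independent of $(x,t)$ and
with $c_{k,n_k}\neq0$, such that $\mu_1^-/s_{11}-c_ke^{2it\theta}\mu_2^+$ is analytic at $z_k$.
\end{proposition}

\begin{proof}
First let $x=t=0$. The vectors $\mu_1^-(z_k)$ and $\mu_2^+(z_k)$ are nonzero, because they are
values of nontrivial solutions of a linear differential equation. Choose $j$ with
$\mu^+_{j2}(z_k)\ne0$ and set $b_k(z)=\mu^-_{j1}(z)/\mu^+_{j2}(z)$. One component of
$\mu_1^--b_k\mu_2^+$ is zero and the other is $\pm s_{11}/\mu_{j2}^+$. Hence $b_k(z_k)\ne0$,
and we can take for $c_k$ the principal part of $b_k/s_{11}$.

To reach other $(x,t)$ we use the fundamental solution of the Lax pair, as in \cite{BM}. Put
\[
 X=(\Phi_1^-/s_{11},\ \Phi_2^+),\qquad W(z)=X(z;x,t)X(z;0,0)^{-1},
\]
and note that $\det X=1$. For Schwartz data, $W$ is the solution of \eqref{lax} that equals $I$
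at $(0,0)$, so it is entire in $z$. Now approximate $q_0$ by Schwartz data. The corresponding
matrices $W$ converge uniformly on a small circle around $z_k$. The Laurent series of the limit
therefore has no negative powers. So $X(z;x,t)L(-c_k)=W(z)X(z;0,0)L(-c_k)$ is analytic at
$z_k$, and its first column gives the claim.
\end{proof}

For $n_k=2$ write $c_k=A_k(z-z_k)^{-2}+A_kB_k(z-z_k)^{-1}$. Expanding at $z_k$ then gives the
two Laurent coefficient conditions of \cite[Section 3]{WCF}, with the same $A_k$ and $B_k$.

\section{The RH problem and uniform bounds}

Define $m=(\mu_1^-/s_{11},\ \mu_2^+)$ in $\C^+$, and extend it to $\C^-$ by \eqref{sym}.
Its boundary values on $\R$ are $m_+=\mu^+L(re^{2it\theta})$ and
$m_-=\mu^+U(-\bar re^{-2it\theta})$. Hence $m$ has the following properties.

\medskip\noindent\textbf{RHP1.}
\begin{itemize}
\item[(a)] $m$ is analytic in $\C\setminus(\R\cup\cZ\cup\bar\cZ)$, $\det m=1$, and $m\to I$ as
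$z\to\infty$.
\item[(b)] $m_+=m_-V(re^{2it\theta})$ on $\R$, where
\begin{equation}\label{V}
 V(p)=\begin{pmatrix}1+|p|^2&\bar p\\ p&1\end{pmatrix}=U(\bar p)L(p)
 =L\Big(\frac p{1+|p|^2}\Big)(1+|p|^2)^{\sigma_3}U\Big(\frac{\bar p}{1+|p|^2}\Big).
\end{equation}
\item[(c)] $mL(-c_ke^{2it\theta})$ is analytic at $z_k$, and $mU(c_k^*e^{-2it\theta})$ is
analytic at $\bar z_k$.
\end{itemize}
We never have to solve this problem, since $m$ is already given. For $\rho>0$ let
\[
 \Omega=\{z\in\C\setminus\R:\ \dist(z,\cZ\cup\bar\cZ)\ge\rho\}.
\]
The function $1/s_{11}$ is bounded on $\Omega\cap\C^+$ and does not depend on $(x,t)$.
Lemma \ref{lem:jost} therefore gives
\begin{equation}\label{apriori}
 \sup_{(x,t)\in\R^2}\ \sup_{z\in\Omega}\ \|m(z;x,t)\|<\infty .
\end{equation}

The same bound holds for solitons. Let $\sigma_d=\{(z_k,\hat c_k)\}_{k\in K}$, where
$K\subset\{1,\dots,N\}$ and $\hat c_k$ is any principal part of order $n_k$ at $z_k$.

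\medskip\noindent\textbf{RHP2.} Find a rational matrix $M(z)$ such that
\begin{itemize}
\item[(a)] $M(\infty)=I$, and $M$ has no poles other than $z_k,\bar z_k$, $k\in K$;
\item[(b)] $ML(-\hat c_ke^{2it\theta})$ is analytic at $z_k$, and
$MU(\hat c_k^*e^{-2it\theta})$ is analytic at $\bar z_k$.
\end{itemize}
The multiple-pole soliton with data $\sigma_d$ is
\begin{equation}\label{qsol}
 q_{sol}(x,t;\sigma_d)=2i\lim_{z\to\infty}zM_{12}(z).
\end{equation}

\begin{proposition}\label{prop:sol}
RHP2 has a unique solution. It satisfies \eqref{sym} and $\det M=1$, and it is bounded on
$\Omega\cup\R$ uniformly in $x$, $t$ and the $\hat c_k$.
\end{proposition}

\begin{proof}
Put $\gamma_k=\hat c_ke^{2it\theta}$. For a row $(\varphi,\psi)$ of $M$, condition (b) says that
$\psi$ and $\varphi-\gamma_k\psi$ are analytic at $z_k$, and that $\varphi$ and
$\psi+\gamma_k^*\varphi$ are analytic at $\bar z_k$. This is a square linear system for the
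$2\sum_{k\in K}n_k$ coefficients of the principal parts of $\varphi$ and $\psi$.
We apply the usual vanishing argument \cite{Zhou89}. A solution of the homogeneous system is a
row that vanishes at infinity. The function
\[
 \varphi\varphi^*+\psi\psi^*=(\varphi-\gamma_k\psi)\varphi^*+\psi(\psi+\gamma_k^*\varphi)^*
\]
is analytic at each $z_k$, and by reflection at each $\bar z_k$. So it vanishes identically.
On $\R$ it equals $|\varphi|^2+|\psi|^2$, so the row is zero. Thus the system is uniquely
solvable.

Uniqueness gives \eqref{sym}. By (b), $\det M$ has no poles, so $\det M=1$. Hence
\[
 M(z)\prod_{k\in K}\Big(\frac{z-z_k}{z-\bar z_k}\Big)^{n_k}
\]
is unitary on $\R$, and it is bounded and analytic in $\C^+$. Its operator norm in $\C^+$ is
at most $1$ by the maximum principle. This and \eqref{sym} give the bound.
\end{proof}

\section{Construction of the approximate solution}

Fix $x_1\le x_2$ and $v_1\le v_2$, and put
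\begin{gather*}
 \mathcal S(x_1,x_2,v_1,v_2)=\{(x,t):\ x=x_0+vt,\ x_0\in[x_1,x_2],\ v\in[v_1,v_2]\},\\
 \cI=[a,b]=[-v_2/2,-v_1/2],\qquad z_0=-x/(2t).
\end{gather*}
In Sections 5 and 6, $(x,t)$ lies in this cone and $t>0$ is large. Then
$\dist(z_0,\cI)=\cO(1/t)$, and
\begin{equation}\label{phase}
 \theta=(z-z_0)^2-z_0^2,\qquad |e^{2it\theta}|=e^{-4t(\re z-z_0)\im z}.
\end{equation}
We fix $\rho$ so small that the discs $|z-z_k|\le3\rho$ are disjoint and lie in $\im z>3\rho$.
We also require that the $k$th disc contains no zero of $c_k$, and that it misses the strip
$\re z\in\cI$ if $\re z_k\notin\cI$. From now on, bounds are uniform in $(x,t)$: constants
depend only on $q_0$, the cone and $\rho$.

We shall approximate $m$ by a product $MYT^{\sigma_3}$, whose factors we now define.

\subsection{The scalar factor and the soliton factor}

Let $\nu(s)=-\frac1{2\pi}\log(1+|r(s)|^2)$ and
\begin{equation}\label{T}
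 T(z)=\Pi(z)\exp\Big(i\int_{-\infty}^{z_0}\frac{\nu(s)}{s-z}\,ds\Big),\qquad
 \Pi(z)=\prod_{\re z_k<a}\Big(\frac{z-\bar z_k}{z-z_k}\Big)^{n_k}.
\end{equation}
Since $r\in H^{1,1}$ and $|\nu'|\le|r||r'|$, we have $\nu\in L^1\cap L^\infty$, $\nu'\in L^2$
and $(1+|s|)\nu'\in L^1$. Using principal branches, put
\begin{equation}\label{T0}
 T_0(z)=\tau\,(z-z_0)^{i\nu(z_0)},\qquad
 \tau=\Pi(z_0)\exp\Big(-i\int_{-\infty}^{z_0}\log|s-z_0|\,d\nu(s)\Big),\qquad h=\frac{T}{T_0}.
\end{equation}
Note that $|\tau|=1$.

\begin{proposition}\label{prop:T}
\begin{itemize}
\item[(a)] $T$ and $1/T$ are bounded on $\Omega$, $T^*=1/T$, and $T\to1$ along non-real rays.
We have $T_+=(1+|r|^2)T_-$ and $T_{0+}=(1+|r(z_0)|^2)T_{0-}$ on $(-\infty,z_0)$. Neither
function jumps on $(z_0,\infty)$.
\item[(b)] The boundary values $h_\pm$ are locally absolutely continuous on $\R$, with
$h_\pm(z_0)=1$ and $\|h_\pm\|_\infty+\|1/h_\pm\|_\infty+\|h_\pm'\|_2\le C$.
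\end{itemize}
\end{proposition}

\begin{proof}
The real part of the exponent in \eqref{T} is a Poisson integral, of modulus at most
$\pi\|\nu\|_\infty$. The same bound holds for $\log|T_0|$. This gives the sup bounds in (a) and
(b). The rest of (a) follows from the definitions and the Plemelj formula.
Integration by parts in \eqref{T} gives
\[
 h(z)=\frac{\Pi(z)}{\Pi(z_0)}\,e^{i\chi(z)-i\chi(z_0)},\qquad
 \chi(z)=-\int_{-\infty}^{z_0}\log(z-s)\,\nu'(s)\,ds .
\]
By the integrability of $\nu'$, the function $\chi$ is continuous up to $\R$ from either side,
with the same value at $z_0$. Its derivative $\int_{-\infty}^{z_0}\nu'(s)(s-z)^{-1}ds$ is the
Cauchy integral of an $L^2$ function. Plancherel's theorem gives
$\|\chi'(\cdot+iy)\|_2\le2\pi\|\nu'\|_2$ for $y\neq0$, and this bound passes to the limits
$y\to0^\pm$. Since $\Pi'\in L^2(\R)$, (b) follows.
\end{proof}

From now on, $M$ is the solution of RHP2 with the data
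\begin{equation}\label{sigma}
 \sigma_d(\cI)=\{(z_k,\hat c_k):\ \re z_k\in\cI\},\qquad
 \hat c_k=\text{the principal part of }c_kT^{-2}\text{ at }z_k .
\end{equation}
As in \cite{BJM,WCF}, these data depend on $z_0$ through $T$.

\subsection{The parabolic cylinder factor}

The last factor is the model of Its \cite{Its}, which we leave on the real axis. We include
its construction in order to fix the constants.

\begin{proposition}\label{prop:pc}
For $p\in\C$ put
\begin{equation}\label{beta}
 \nu=-\frac1{2\pi}\log(1+|p|^2),\qquad
 \beta=-\frac{e^{\pi\nu/2-i\pi/4}}{\sqrt{2\pi}}\,\Gamma(1+i\nu)\,\bar p .
\end{equation}
Then $|\beta|^2=-\nu$. There is a matrix $\Psi(\zeta)$, analytic in $\C^\pm$ and continuous up
to $\R$, with $\det\Psi=1$ and $\Psi_+=\Psi_-V(p)$, such that
$m^{(pc)}=\Psi\,(e^{i\zeta^2/4}\zeta^{-i\nu})^{\sigma_3}$ is bounded on $\C\setminus\R$ and
\begin{equation}\label{pcexp}
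 m^{(pc)}(\zeta)=I+\frac1{i\zeta}\begin{pmatrix}0&\beta\\ \bar\beta&0\end{pmatrix}
 +\cO(\zeta^{-2}),\qquad \zeta\to\infty,\quad|\im\zeta|\ge\varepsilon|\zeta|,
\end{equation}
for each $\varepsilon>0$. The bounds are uniform for bounded $p$.
\end{proposition}

\begin{proof}
The identity $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$ gives $|\beta|^2=-\nu$.
Let $D_\lambda$ be the parabolic cylinder function. By \cite[Sections 12.2, 12.8, 12.9]{DLMF},
the entire functions $H_\lambda(\xi)=e^{\xi^2/4}D_\lambda(\xi)$ satisfy
\begin{equation}\label{Hfacts}
\begin{gathered}
 H_\lambda'=\lambda H_{\lambda-1},\qquad H_{\lambda-1}'=\xi H_{\lambda-1}-H_\lambda,\qquad
 H_\lambda(0)=\frac{2^{\lambda/2}\sqrt\pi}{\Gamma(\frac{1-\lambda}2)},\\
 H_\lambda(\xi)=\xi^\lambda\big(1+\cO(\xi^{-2})\big),\qquad
 \xi\to\infty,\quad|\arg\xi|\le\tfrac{3\pi}4-\varepsilon,
\end{gathered}
\end{equation}
locally uniformly in $\lambda$. Put
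\[
 u(\zeta)=-\beta e^{\pi\nu/4+i\pi/4}H_{-i\nu-1}(e^{-i\pi/4}\zeta),\qquad
 w(\zeta)=e^{\pi\nu/4}H_{-i\nu}(e^{-i\pi/4}\zeta).
\]
Then $u'=-i\zeta u+\beta w$ and $w'=-\bar\beta u$. For $0\le\arg\zeta\le\pi-\varepsilon$,
\begin{equation}\label{uw}
 u=\frac{\beta}{i\zeta}\,\zeta^{-i\nu}\big(1+\cO(\zeta^{-2})\big),\qquad
 w=\zeta^{-i\nu}\big(1+\cO(\zeta^{-2})\big).
\end{equation}
The differential equations show that $|u|^2+|w|^2$ is constant on $\R$, and by \eqref{uw} the
constant is $1$. They also give $|u|+|w|\le Ce^{|\zeta|^2}$, by Gronwall's inequality.
So $u$ and $w$ are bounded in $\C^+$: use \eqref{uw} for $\arg\zeta\le3\pi/4$, and the
Phragm\'en--Lindel\"of principle in the remaining sector of opening $\pi/4$.

Define
\[
 \Psi(\zeta)=\begin{pmatrix}e^{-\pi\nu}w^*(-\zeta)&u(\zeta)\\
 e^{-\pi\nu}u^*(-\zeta)&w(\zeta)\end{pmatrix}e^{-i\zeta^2\sigma_3/4},\qquad\zeta\in\C^+,
\]
and extend $\Psi$ to $\C^-$ by \eqref{sym}. Then $m^{(pc)}$ is bounded, and \eqref{uw} gives
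\eqref{pcexp}. In both half-planes
\[
 \Psi'=\begin{pmatrix}-i\zeta/2&\beta\\-\bar\beta&i\zeta/2\end{pmatrix}\Psi .
\]
Thus $\det\Psi$ is constant in each half-plane, and equals $1$ by \eqref{pcexp}.
Also $\Psi_-^{-1}\Psi_+$ is constant on $\R$. By \eqref{sym}, $\Psi_-^{-1}$ is the Hermitian
adjoint of $\Psi_+$, so this constant is the Gram matrix of the columns of $\Psi_+(0)$.
Its diagonal entries are $e^{-2\pi\nu}=1+|p|^2$ and $1$. By the duplication formula for
$\Gamma$, its $(1,2)$ entry is
\[
 2e^{-\pi\nu}u(0)w(0)=-\frac{\sqrt{2\pi}\,e^{-\pi\nu/2+i\pi/4}}{\Gamma(1+i\nu)}\,\beta=\bar p .
 \qedhere
\]
\end{proof}

We apply this with
\begin{equation}\label{p}
 \zeta=2\sqrt t\,(z-z_0),\qquad p=r(z_0)\,\omega^{-2},\qquad
 \omega=\tau\,e^{itz_0^2}(4t)^{-i\nu(z_0)/2},
\end{equation}
and set $Y(z)=m^{(pc)}(\zeta)$. Then $YT_0^{\sigma_3}=\Psi\,(\omega e^{it\theta})^{\sigma_3}$
and $|\omega|=1$, so
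\begin{equation}\label{Yjump}
 (YT_0^{\sigma_3})_+=(YT_0^{\sigma_3})_-\,V\big(r(z_0)e^{2it\theta}\big).
\end{equation}
This is the jump of $m$ with $r$ frozen at $z_0$. For $|\im z|\ge\varepsilon|z-z_0|$,
\begin{equation}\label{Yexp}
 Y(z)=I+\frac{Y_1}{z-z_0}+\cO\Big(\frac1{t|z-z_0|^2}\Big),\qquad
 Y_1=\frac1{2i\sqrt t}\begin{pmatrix}0&\beta\\ \bar\beta&0\end{pmatrix}.
\end{equation}

\section{The error function and its asymptotic behavior}

Define
\begin{equation}\label{E}
 m^{(1)}=mT^{-\sigma_3},\qquad E=m\,(MYT^{\sigma_3})^{-1}=m^{(1)}Y^{-1}M^{-1}.
\end{equation}
All these matrices have determinant one. By \eqref{apriori} and
Propositions \ref{prop:sol}--\ref{prop:pc},
\begin{equation}\label{bounded}
 m^{(1)},\quad T^{\pm1},\quad M^{\pm1},\quad Y^{\pm1}\quad\text{and}\quad E
 \quad\text{are uniformly bounded on }\Omega .
\end{equation}
We now estimate the two contributions to Cauchy's formula for $E$.

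\subsection{The contribution of the real axis}

\begin{lemma}\label{lem:osc}
Let $F$ be bounded and continuous on $\{\re z>0,\ 0\le\im z\le\rho\}$ and analytic in its
interior. Let $g$ be locally absolutely continuous on $[0,\infty)$, with $g(0)=0$ and
$g'\in L^2$. Then for $t\ge1$ the following improper integral converges, and
\[
 \Big|\int_0^\infty g(s)F(s)e^{2its^2}ds\Big|\le C_\rho\,t^{-3/4}\|g'\|_2\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
Assume $\|F\|_\infty=1$. For $s>0$ let $K(s)$ be the integral of $F(z)e^{2itz^2}$ along the
path $z=s+y+i\min(y,\rho)$, $y\ge0$. By Cauchy's theorem, $K'(s)=-F(s)e^{2its^2}$. Moreover
\[
 |K(s)|\le\sqrt2\int_0^\infty e^{-4t(s+y)y}dy+\int_0^\infty e^{-4t(s+y)\rho}dy
 \le C_\rho\min\Big(\frac1{\sqrt t},\frac1{ts}\Big).
\]
Hence $\|K\|_2\le C_\rho t^{-3/4}$. Since $|g(s)|\le\sqrt s\,\|g'\|_2$, the product $gK$ tends
to zero at $0$ and at $\infty$. So the integral equals $\int_0^\infty g'K\,ds$, and the
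Cauchy--Schwarz inequality finishes the proof.
\end{proof}

By the substitution $s\mapsto-s$, the lemma also holds on $(-\infty,0)$ when $F$ is analytic
below the axis. By conjugation, it holds for $e^{-2its^2}$ with the two sides of the axis
exchanged.

\begin{proposition}\label{prop:line}
For $|\im z|\ge2\rho$ the limit
\[
 J(z)=\lim_{R\to\infty}\frac1{2\pi i}\int_{-R}^R\frac{E_+(s)-E_-(s)}{s-z}\,ds
\]
exists, and $\|J(z)\|\le Ct^{-3/4}/|\im z|$.
\end{proposition}

\begin{proof}
Put $r_1=r/(1+|r|^2)$. By \eqref{V} and Proposition \ref{prop:T}(a),
\begin{align*}
 m^{(1)}_+L(-rT^{-2}e^{2it\theta})&=m^{(1)}_-U(\bar rT^2e^{-2it\theta}),&&s>z_0,\\
 m^{(1)}_+U(-\bar r_1T_+^2e^{-2it\theta})&=m^{(1)}_-L(r_1T_-^{-2}e^{2it\theta}),&&s<z_0.
\end{align*}
By \eqref{Yjump}, the same identities hold with $m^{(1)},T,r,r_1$ replaced by
$Y,T_0,r(z_0),r_1(z_0)$. Multiply each identity on the right by the inverse of its counterpart,
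and then by $M^{-1}$. With
\[
 F=T^{-2}m^{(1)}e_{21}Y^{-1}M^{-1},\qquad G=T^{2}m^{(1)}e_{12}Y^{-1}M^{-1},
\]
the result is
\[
 E_+-E_-=\begin{cases}
 \big(r-r(z_0)h^2\big)e^{2it\theta}F_+
 +\big(\bar r-\overline{r(z_0)}h^{-2}\big)e^{-2it\theta}G_-,&s>z_0,\\[4pt]
 \big(r_1-r_1(z_0)h_-^2\big)e^{2it\theta}F_-
 +\big(\bar r_1-\overline{r_1(z_0)}h_+^{-2}\big)e^{-2it\theta}G_+,&s<z_0.
 \end{cases}
\]
By Proposition \ref{prop:T}(b), each of the four scalar coefficients in parentheses vanishes
at $z_0$ and has a derivative that is bounded in $L^2$. The functions $F(s)/(s-z)$ and
$G(s)/(s-z)$ are analytic for $0<|\im s|\le\rho$, with boundary values that are continuous away
from $z_0$. By \eqref{bounded} they are $\cO(1/|\im z|)$ there. In view of \eqref{phase},
Lemma \ref{lem:osc} and its three reflections apply to the four terms, in the variable $s-z_0$.
\end{proof}

\subsection{The contribution of the poles}

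Let $\Sigma_\rho$ be the union of the circles of radius $\rho$ around the points of
$\cZ\cup\bar\cZ$, oriented counterclockwise. Define $\Sigma_{2\rho}$ in the same way.

\begin{proposition}\label{prop:circles}
On each circle of $\Sigma_\rho$, the matrix $m^{(1)}M^{-1}$ differs by $\cO(e^{-4\rho^2t})$
from a function that is analytic on the closed disc.
\end{proposition}

\begin{proof}
Since $m^{(1)}$ and $M$ satisfy \eqref{sym}, it suffices to treat the circle around $z_k$.
Put $\gamma=c_ke^{2it\theta}$. If $\re z_k\ge a$, then $T^{\pm1}$ is analytic on the disc.
By RHP1(c), so is $m^{(1)}L(-\gamma T^{-2})$.

(i) Let $\re z_k\in\cI$. By \eqref{sigma}, $ML(-\gamma T^{-2})$ is also analytic on the disc,
and it has determinant one. So $m^{(1)}M^{-1}$ itself is analytic there.

(ii) Let $\re z_k>b$. Then $m^{(1)}L(-\gamma T^{-2})M^{-1}$ is analytic on the disc.
On the circle, $\gamma=\cO(e^{-4\rho^2t})$ by \eqref{phase}. Now use \eqref{bounded}.

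(iii) Let $\re z_k<a$. Both $T$ and $\gamma$ have a pole of order exactly $n_k$ at $z_k$, and
no zeros on the disc. Writing $m=(m_1,m_2)$, we see that
\[
 m^{(1)}U(-T^2/\gamma)=\Big(\frac{m_1}T,\ -\frac T\gamma\,(m_1-\gamma m_2)\Big)
\]
is analytic on the disc, as is $M^{-1}$. On the circle, $1/\gamma=\cO(e^{-4\rho^2t})$.
Again use \eqref{bounded}.
\end{proof}

\subsection{The expansion of $E(z)$ at infinity}

\begin{proposition}\label{prop:E}
Let $P(z)=M(z)Y_1M(z)^{-1}$. Then
\[
 \limsup_{z\to i\infty}\big\|z(E(z)-I)-P(z_0)+Y_1\big\|\le Ct^{-3/4}.
\]
\end{proposition}

\begin{proof}
Let $z$ be at distance at least $2\rho$ from $\R\cup\cZ\cup\bar\cZ$. The matrix $E$ is bounded
on $\Omega$, has continuous boundary values on $\R\setminus\{z_0\}$, and tends to $I$ along
every non-real ray. Apply Cauchy's formula in the two halves of $\Omega\cap\{|s|<R\}$ and let
$R\to\infty$. By dominated convergence the large circle contributes $I$, so
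\[
 E(z)=I+J(z)-\frac1{2\pi i}\oint_{\Sigma_\rho}\frac{E(s)}{s-z}\,ds .
\]
On $\Sigma_\rho$, formulas \eqref{E}, \eqref{Yexp} and \eqref{bounded} give
\[
 E=m^{(1)}M^{-1}-EM(Y-I)M^{-1}=m^{(1)}M^{-1}-\frac{EP}{s-z_0}+\cO(t^{-1}).
\]
Also $|s-z|^{-1}\le C/|\im z|$ there. Propositions \ref{prop:line} and \ref{prop:circles}
now yield
\begin{equation}\label{Eformula}
 E(z)=I+\frac1{2\pi i}\oint_{\Sigma_\rho}\frac{E(s)P(s)}{(s-z_0)(s-z)}\,ds
 +\cO\Big(\frac{t^{-3/4}}{|\im z|}\Big).
\end{equation}
We use this formula twice. First, $E$ is bounded and $P=\cO(t^{-1/2})$ on $\Omega$, so
\eqref{Eformula} shows that $E=I+\cO(t^{-1/2})$ on $\Sigma_{2\rho}$. Second, as $z\to i\infty$,
$z$ times the integral term in \eqref{Eformula} tends to
\[
 -\frac1{2\pi i}\oint_{\Sigma_\rho}\frac{EP}{s-z_0}\,ds
 =-\frac1{2\pi i}\oint_{\Sigma_{2\rho}}\frac{EP}{s-z_0}\,ds
 =-\frac1{2\pi i}\oint_{\Sigma_{2\rho}}\frac{P}{s-z_0}\,ds+\cO(t^{-1}).
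\]
The matrix $P$ is rational, its poles lie inside $\Sigma_{2\rho}$, and $P(\infty)=Y_1$.
Taking residues at $z_0$ and $\infty$ shows that the right side is $P(z_0)-Y_1+\cO(t^{-1})$.
\end{proof}

\section{Long time asymptotics in a space-time cone}

\begin{theorem}\label{thm}
Let $q$ solve \eqref{nls}--\eqref{data} under Assumption \ref{ass}, and let the zeros $z_k$ of
$s_{11}$ have arbitrary orders $n_k$. Fix $x_1\le x_2$ and $v_1\le v_2$. Put
$\cI=[a,b]=[-v_2/2,-v_1/2]$ and $z_0=-x/(2t)$. Let $M$ solve RHP2 with the data $\sigma_d(\cI)$
given by \eqref{T} and \eqref{sigma}. Then, as $t\to+\infty$, uniformly for
$(x,t)\in\mathcal S(x_1,x_2,v_1,v_2)$,
\begin{equation}\label{final}
 q(x,t)=q_{sol}\big(x,t;\sigma_d(\cI)\big)+|t|^{-1/2}f+\cO(|t|^{-3/4}),
\end{equation}
where
\begin{equation}\label{f}
 f=\eta_{11}^2\,\alpha(z_0)e^{i\phi}-\eta_{12}^2\,\overline{\alpha(z_0)}e^{-i\phi},\qquad
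 \phi=\frac{x^2}{2t}-\nu(z_0)\log|4t|.
\end{equation}
Here $|\alpha(z_0)|^2=|\nu(z_0)|$ and, when $r(z_0)\ne0$,
\begin{equation}\label{arg}
\begin{split}
 \arg\alpha(z_0)={}&\frac\pi4+\arg\Gamma(i\nu(z_0))-\arg r(z_0)\\
 &-4\sum_{\re z_k<z_0}n_k\arg(z_0-z_k)-2\int_{-\infty}^{z_0}\log|s-z_0|\,d\nu(s).
\end{split}
\end{equation}
The pair $(\eta_{11},\eta_{12})$ is the first row of $M(z_0)\kappa^{\sigma_3}$, where
\[
 \kappa=\prod_{\re z_k\in\cI,\ \re z_k<z_0}\Big(\frac{z_0-z_k}{z_0-\bar z_k}\Big)^{n_k}.
\]

The expansion also holds as $t\to-\infty$, with three changes. The integrals in \eqref{T} and
\eqref{arg} run over $(z_0,\infty)$. The conditions $\re z_k<a$ and $\re z_k<z_0$ become
$\re z_k>b$ and $\re z_k>z_0$. The terms $\pi/4$, $\arg\Gamma(i\nu(z_0))$ and
$\nu(z_0)\log|4t|$ change sign.
\end{theorem}

\begin{proof}
Let $t\to+\infty$. By \eqref{recon}, \eqref{qsol}, \eqref{Yexp} and \eqref{E},
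\[
 2i\lim_{z\to i\infty}zE_{12}(z)=q-2i(Y_1)_{12}-q_{sol}.
\]
Compare this with Proposition \ref{prop:E}. The terms $(Y_1)_{12}$ cancel, and since
$\det M=1$ we obtain
\begin{equation}\label{almost}
\begin{split}
 q-q_{sol}&=2iP_{12}(z_0)+\cO(t^{-3/4})\\
 &=t^{-1/2}\big(\beta M_{11}(z_0)^2-\bar\beta M_{12}(z_0)^2\big)+\cO(t^{-3/4}).
\end{split}
\end{equation}
It remains to rewrite $\beta$. We know that $|\beta|^2=|\nu(z_0)|$. If $r(z_0)\ne0$, then
$\nu(z_0)<0$, and \eqref{beta}, \eqref{p} and $\Gamma(1+i\nu)=i\nu\Gamma(i\nu)$ give
\[
 \arg\beta=\frac\pi4+\arg\Gamma(i\nu(z_0))-\arg r(z_0)+2\arg\tau+\phi .
\]
By \eqref{T0},
\[
 2\arg\tau=-4\sum_{\re z_k<a}n_k\arg(z_0-z_k)-2\int_{-\infty}^{z_0}\log|s-z_0|\,d\nu(s).
\]
For large $t$, the indices with $\re z_k<z_0$ are those with $\re z_k<a$ together with those
that occur in $\kappa$. Hence $\beta=\kappa^2\alpha(z_0)e^{i\phi}$. As $|\kappa|=1$,
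\eqref{almost} is \eqref{final}.

For $t\to-\infty$, consider the solution $\tilde q(x,t)=\overline{q(x,-t)}$ of \eqref{nls}.
By \eqref{volterra}, its matrix is $\tilde m(z;x,t)=\overline{m(-\bar z;x,-t)}$. So its
scattering data are $\overline{r(-z)}$, $-\bar z_k$ and $\overline{c_k(-\bar z)}$, and
solutions of RHP2 transform in the same way. Apply the case already proved to $\tilde q$ in the
cone $\mathcal S(x_1,x_2,-v_2,-v_1)$, where the stationary point is $-z_0$. Taking complex
conjugates and substituting $s\mapsto-s$ in the integrals gives the three stated changes.
\end{proof}

\begin{remark}\label{rem:compare}
The case $n_1=\dots=n_N=2$ is \cite[Theorem 1]{WCF}, with the following corrections to the
arXiv text.
\begin{itemize}
\item[(a)] The eigenvalues are sorted by $\re z_k$, as \eqref{phase} and the figures of
\cite{WCF} require, and not by $|z_k|$.
\item[(b)] The modified norming constants are not written out in that theorem. By
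\eqref{sigma} they are $\hat A_k=A_kT(z_k)^{-2}$ and $\hat B_k=B_k-2T'(z_k)/T(z_k)$.
This is the form in which they appear in RHP3 of \cite{WCF}.
\item[(c)] In \eqref{arg}, each $z_k$ is counted with its multiplicity, and the last integral
is taken against $d\nu$ rather than $d\log(1+|r|^2)$. Both are dictated by the function $T$ of
\cite{WCF}. The symbol $\gamma(z_0)$ there stands for $r(z_0)$.
\item[(d)] The formulas printed there are those for $t\to+\infty$.
\item[(e)] The two terms of $f$ are joined there by a plus sign. However, the relation
$\beta_{21}=\nu/\beta_{12}$ of \cite{WCF} gives $\beta_{21}=-\overline{\beta_{12}}$, because
$\nu<0$. This produces the minus sign in \eqref{f}.
\end{itemize}
\end{remark}

\begin{remark}
The sign in \eqref{f} can be checked independently. For the soliton $e^{it/2}\sech x$ one has
$M_{11}(0)^2=\tanh^2x$ and $M_{12}(0)^2=e^{it}\sech^2x$. For constant $\beta\neq0$, the function
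$\beta\tanh^2x-\bar\beta e^{it}\sech^2x$ solves the linearization of \eqref{nls} at this
soliton. The function with the plus sign does not.
\end{remark}

\end{document}
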